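\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal{B}}
\def\bi{\bigskip}
\def\noi{\noindent}

\begin{document}

\title{Degeneracy and the largest Bell-CHSH violation of a pure state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noi We determine the largest Bell-CHSH value of every bipartite pure state, in finite or infinite dimension, over all two-outcome measurements. This proves the Gisin-Peres conjecture and shows that pseudospin operators are optimal for the two mode squeezed vacuum at every squeezing. We also find the exact optimum as a function of the degeneracy of the observables, and comment on its experimental meaning.
\end{abstract}

\maketitle

\section{Introduction}

Bell tests for continuous variables have been built from phase space measurements \cite{bana} and from pseudospin operators \cite{zbc}, which group the number states of a mode in pairs and treat each pair as a spin $1/2$. With pseudospin, the two mode squeezed vacuum (TMSV) violates the Bell-CHSH inequality \cite{chsh} at any nonzero squeezing, and it approaches the Cirel'son bound $2\sqrt2$ \cite{cirel} as the squeezing grows. Lucio \cite{lucio} stressed that these operators are infinitely degenerate, and computed the value obtained when only finitely many pairs are kept. \bi

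\noi Such calculations use particular observables, so they bound the attainable violation only from below. Gour {\it et al.} \cite{gkr} showed that, for the TMSV, pseudospin is the best of the $SU(2)$ triples whose $z$ component is the parity. Optimality among all measurements is a case of an older problem. Pseudospin is the infinite dimensional limit \cite{jeong} of the construction of Gisin and Peres \cite{gisper}, who paired consecutive Schmidt vectors of an arbitrary pure state. Liang and Doherty \cite{ld} optimized the angle in each pair, and their numerical search up to dimension ten found nothing better. The claim that nothing is better is known as the Gisin-Peres conjecture, and Bardyn {\it et al.} \cite{bardyn} assumed it to derive a bound for state certification. The optimum is known when one party holds a qubit \cite{horo} and for the states that reach $2\sqrt2$ \cite{bmr}. For general pure states we are aware only of upper and lower bounds that do not meet \cite{ld,loub}. \bi

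\noi Here we prove the conjecture, and use it to find the largest violation compatible with a given degeneracy. The proof turns on the degeneracy of the largest Schmidt coefficient. When this is odd, optimal measurements can be deformed, without changing the Bell value, until one of them maps some vector of the corresponding eigenspace into its orthogonal complement. This limits how fast the optimum can grow with that coefficient. The deformation adapts the refactorization of matrix polynomials introduced by Moser and Veselov \cite{mv} for discrete integrable systems. It is a B\"acklund transformation, of the kind known for Neumann systems \cite{fj}. Section II recalls the pairing construction, Section III gives the proof and its consequences, and Section IV lists the results.

\section{Spin 1/2 pairing}

A two-outcome measurement, projective or not, is described by a Hermitian operator of norm at most one, which we call an observable. An observable whose square is one will be called a reflection. The Bell operator is
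\begin{equation}
\B=(A_0+A_1)\otimes B_0+(A_0-A_1)\otimes B_1 .
\end{equation}
Write a pure state in Schmidt form,
\begin{equation}
|\psi\rangle=\sum_{n\ge1}\sqrt{p_n}\,|n\rangle|n\rangle,\qquad p_1\ge p_2\ge\dots,
\end{equation}
where a finite list of weights $p_n$ is continued by zeros. Let $S(\psi)$ be the supremum of $\langle\psi|\B|\psi\rangle$ over all observables. We use the same definition for unnormalized vectors. \bi

\noi On the $k$-th pair of Schmidt vectors, with weights $x=p_{2k-1}$ and $y=p_{2k}$, take $A_0=\sigma_z$, $A_1=\sigma_x$ and $B_{0,1}=\cos\theta_k\,\sigma_z\pm\sin\theta_k\,\sigma_x$. The pair contributes $2(x+y)\cos\theta_k+4\sqrt{xy}\sin\theta_k$. The maximum over $\theta_k$ is $2f(x,y)$, where
\begin{equation}
f(x,y)=\sqrt{x^2+6xy+y^2}.
\end{equation}
Setting all observables equal to one on any remaining vectors gives \cite{gisper,ld}
\begin{equation}\label{lower}
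S(\psi)\ge 2\sum_{k\ge1}f(p_{2k-1},p_{2k}).
\end{equation}
The conjecture is that equality always holds. \bi

\noi For the TMSV with squeezing $\zeta$ we have $p_n=(1-K^2)K^{2n-2}$, where $K=\tanh\zeta$. All the angles $\theta_k$ coincide, and the right side of (\ref{lower}) is the pseudospin value $2\sqrt{1+\tanh^22\zeta}$ of \cite{zbc}. The truncated operators of \cite{lucio} keep the first $m$ pairs and vanish on the rest (the degeneracy index used there is $m-1$). Their correlation functions give
\begin{equation}\label{trunc}
\langle\B\rangle=2(1-K^{4m})\sqrt{1+\tanh^22\zeta}.
\end{equation}

\section{Degeneracy and optimal violation}

We begin with finite Schmidt rank $d$. The compression of an observable is an observable, so both local spaces may be taken to be $\mathbb C^d$. Let $\rho=\mathrm{diag}(p_1,\dots,p_d)>0$ and $D=\sqrt\rho$, so that $\langle A\otimes B\rangle=\tr(DADB^T)$. Arrange the observables in an infinite {\it chain},
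\begin{gather}
(X_0,X_1,X_2,X_3)=(A_0,B_0^T,A_1,-B_1^T),\nonumber\\
X_{k+4}=-X_k .
\end{gather}
Its value is
\begin{equation}\label{value}
\langle\B\rangle=\sum_{k=0}^3\tr(DX_kDX_{k+1}).
\end{equation}
This is unchanged by the shift $k\to k+1$. The chains that maximize it will be called optimal. They form a compact set. \bi

\noi The value depends on $X_k$ only through $\tr(X_kZ_k)$, where $Z_k=D(X_{k-1}+X_{k+1})D$. In an optimal chain $X_k$ therefore equals the sign of $Z_k$ on the range of $Z_k$, that is,
\begin{equation}\label{stat}
X_kZ_k=Z_kX_k=|Z_k| .
\end{equation}
On the kernel of $Z_k$ it can be changed freely. Our first aim is the following property. \bi

\noi (A) {\it For every projector $\Pi$ of odd rank there are an optimal chain and a unit vector $e=\Pi e$ such that $\Pi X_0e=0$.} \bi

\noi We will join an optimal $X_0$ to $-X_0$ through members of optimal chains. Start from an optimal chain for which $\sum_{k=0}^3\tr X_k$ is largest. Then $X_k=1$ on $\ker Z_k$ for $0\le k\le3$, so all the $X_k$ are reflections. Let $m_k$ be the multiplicity of $-1$ in $X_k$. For $0\le k\le3$, Sylvester's law of inertia shows that $m_k$ is the number of negative eigenvalues of $X_{k-1}+X_{k+1}$. As a quadratic form, this sum is nonnegative on the $+1$ eigenspace of either term. Hence $m_k\le m_{k\pm1}$, and so $m_0=m_1=m_2=m_3$. \bi

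\noi It follows that $Z_1$ and $Z_2$ are invertible. Indeed, any two reflections obey $X(X+X')=(X+X')X'$, so the kernel of their sum is invariant under both. If this kernel is nonzero, it contains a $-1$ eigenvector of one of them. Adjoining that vector to the $+1$ eigenspace of the same reflection enlarges the subspace on which the form is nonnegative. This gives $m_k<m_{k-1}$ or $m_k<m_{k+1}$, which is impossible for $k=1,2$. \bi

\noi For a matrix polynomial $F$ write $F^*(\lambda)=F(-\bar\lambda)^\dagger$. Define
\begin{equation}
G_k=X_kDX_{k+1},\qquad F_k(\lambda)=D+\lambda G_k .
\end{equation}
These have period four in $k$. By (\ref{stat}) we have $[X_k,DX_{k+1}D]=[DX_{k-1}D,X_k]\equiv M_k$, and therefore
\begin{equation}\label{lax}
F_kF_k^*=F_{k-1}^*F_{k-1}=\rho+\lambda M_k-\lambda^2X_k\rho X_k\equiv L_k .
\end{equation}
Call a polynomial of degree one {\it stable} if its leading coefficient is invertible and it is invertible for $\mathrm{Re}\,\lambda\ge0$. \bi

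\noi The polynomials $F_0,F_1,F_2$ are stable. To see this, let $k=1$ or $2$ and put $H=|Z_k|=(G_k+G_{k-1}^\dagger)D>0$. If $G$ is either of $G_k$ and $G_{k-1}^\dagger$, then $HD^{-1}-G$ is the other, and both satisfy $GG^\dagger=X_k\rho X_k$. Subtracting these two relations gives
\begin{equation}
GD^{-1}H+HD^{-1}G^\dagger=H\rho^{-1}H>0 .
\end{equation}
Evaluated on a left eigenvector of $GD^{-1}$, this shows that every eigenvalue of $GD^{-1}$ has positive real part. Thus $F_k$ and $F_{k-1}$ are stable. \bi

\noi We now use the matrix Fej\'er-Riesz theorem \cite{fr}, written in the variable $\lambda=(1-z)/(1+z)$. It states that a quadratic matrix polynomial with invertible leading coefficient, positive definite on the imaginary axis, equals $PP^*$ for a stable $P$, and that $P$ is unique up to a constant unitary factor on the right. For each $t>0$ there is thus a unique stable $P_k$ with
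\begin{gather}
P_kP_k^*=L_k+t(1-\lambda^2),\label{fact}\\
P_k=D_t+\lambda Q_k,\qquad D_t=\sqrt{\rho+t}.\nonumber
\end{gather}
Uniqueness gives $Q_{k+4}=Q_k$. The terms in $\lambda^2$ give $Q_kQ_k^\dagger=X_kD_t^2X_k$. Hence $Q_k=X_kD_tY_k$ with $Y_k=Y_k(t)$ unitary, and $Y_{k+4}=-Y_k$. \bi

\noi The $Y_k$ are also Hermitian. Since $M_k$ anticommutes with $X_k$, the right side of (\ref{fact}) is unchanged by the operation $L(\lambda)\to-\lambda^2X_kL(1/\lambda)X_k$. Therefore
\begin{equation}
\lambda X_kP_k(1/\lambda)Y_k^\dagger=D_t+\lambda X_kD_tY_k^\dagger
\end{equation}
is another stable solution of (\ref{fact}), and $Y_k^\dagger=Y_k$. So the $Y_k$ form a chain. \bi

\noi To find its value, note that $L_kF_k=F_kL_{k+1}$ by (\ref{lax}). With (\ref{fact}) this becomes
\begin{equation}
P_k^{-1}F_kP_{k+1}=P_k^*F_k(P_{k+1}^*)^{-1}.
\end{equation}
The left side has no pole with $\mathrm{Re}\,\lambda\ge0$ and the right side has none with $\mathrm{Re}\,\lambda\le0$, so both are a polynomial. Its behavior at $0$ and $\infty$ identifies it as $D+\lambda G_k'$, where $G'_k=Q_k^{-1}G_kQ_{k+1}=Y_kDY_{k+1}$. The terms linear in $\lambda$ of $P_k(D+\lambda G_k')=F_kP_{k+1}$ read
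\begin{equation}
D_tG_k'+Q_kD=DQ_{k+1}+G_kD_t .
\end{equation}
Multiply by $DD_t^{-1}$, take the trace and sum over a period. The terms containing $Q$ cancel, leaving $\sum_k\tr DG_k'=\sum_k\tr DG_k$. By (\ref{value}), the chain $Y_k(t)$ is optimal for every $t>0$. \bi

\noi Next we follow this chain as $t$ varies. The $Y_k(t)$ lie in a compact set. By Hurwitz's theorem, a limit of stable factors with invertible constant term is invertible for $\mathrm{Re}\,\lambda>0$. It is invertible on the imaginary axis as well if the limiting product $PP^*$ is positive definite there. Uniqueness of the stable factor then has three consequences. First, $Y_k(t)$ is continuous for $t>0$. Second, $Y_k(t)\to X_k$ as $t\to\infty$, because (\ref{fact}) divided by $t$ tends to $(1+\lambda)(1-\lambda)$. Third, $Y_k(t)\to X_{k+1}$ as $t\to0$ for $k=0,1,2$, because $F_k$ is the stable factor of $L_k$ for these $k$. \bi

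\noi Let $Y$ be a limit point of $Y_3(t)$ as $t\to0$. Both $(X_1,X_2,X_3,Y)$ and $(X_1,X_2,X_3,X_4)$ define optimal chains. By linearity, the last entry may be any point of the segment from $Y$ to $X_4$. \bi

\noi Suppose now that $\det(\Pi X\Pi)$, taken on the range of $\Pi$, is nonzero for every member $X$ of every optimal chain. The paths just constructed show that this real number has the same sign for $X_0$, $X_1$, $X_2$, $X_3$, $Y$ and $X_4$. But $X_4=-X_0$ and the rank of $\Pi$ is odd, a contradiction. So the determinant vanishes for some member of some optimal chain, and a shift brings that member to position $0$. This proves (A). \bi

\noi The second ingredient is a matrix inequality, in which the observables need not be optimal. \bi

\noi (B) {\it Let the largest eigenvalue $x$ of $\rho$ have multiplicity $j$ and eigenprojector $\Pi$. Let all other eigenvalues be at most $y$, where $0\le y<x$. For observables $A_0,A_1$ put $a_i=DA_iD$ and
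\begin{equation}
E=\tfrac12\big(|a_1+a_0|+|a_1-a_0|\big).
\end{equation}
Then $\tr\Pi E\le\sqrt2\,jx$. If $\Pi A_0e=0$ for a unit vector $e=\Pi e$, then}
\begin{equation}\label{key}
\tr\Pi E\le x\Big[\sqrt2\,(j-1)+\frac{x+3y}{f(x,y)}\Big].
\end{equation}

\noi By scaling and continuity it is enough to treat $x=1$ and $0<y<1$. Put $\Pi^\perp=1-\Pi$, $D_*=\Pi+\sqrt y\,\Pi^\perp$ and $C=DD_*^{-1}$. Then $a_i=D_*(CA_iC)D_*$, and the $CA_iC$ are observables satisfying the same hypotheses. So we may assume $D=D_*$. We write $O_{gv}=\langle g|O|v\rangle$ for matrix elements, and set
\begin{gather}
\Sigma=a_0^2+a_1^2,\qquad T=a_0a_1+a_1a_0,\nonumber\\
f=f(1,y),\qquad V=(1+3y)/f .
\end{gather}
Note that $f^2=(1-y)^2+8y$ and $V^2=1+8y^2/f^2$, so $1\le V\le\sqrt2$. \bi

\noi For any unit vectors $v,g$ we claim that
\begin{equation}\label{two}
E_{vv}^2\le\Sigma_{vv}-|T_{gv}|^2/\Phi^2
\end{equation}
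whenever $\Phi>0$ satisfies
\begin{equation}\label{phi}
\Phi^2\ge\Sigma_{vv}+\Sigma_{gg}+2\sqrt{\Sigma_{vv}\Sigma_{gg}-|T_{gv}|^2}.
\end{equation}
To check this, let $W=(a_1+a_0)\oplus(a_1-a_0)$ and compress to the orthonormal pair $(v,v)/\sqrt2$, $(g,-g)/\sqrt2$. The compression $N$ of $W^2$ has diagonal entries $\Sigma_{vv},\Sigma_{gg}$ and off-diagonal entry $T_{gv}$. The compression of $|W|$ has first diagonal entry $E_{vv}$, and its square is at most $N$. The square root is operator monotone, so $E_{vv}\le(\sqrt N)_{11}$. For a nonzero positive $2\times2$ matrix,
\[
(\sqrt N)_{11}^2=N_{11}-|N_{21}|^2/(\tr\sqrt N)^2 ,
\]
and $(\tr\sqrt N)^2$ is the right side of (\ref{phi}). This gives (\ref{two}). In particular $E_{vv}^2\le\Sigma_{vv}\le2$, which is the first claim of (B). \bi

\noi For (\ref{key}), let $\Pi'=\Pi-|e\rangle\langle e|$. The vector $A_0e$ lies in the range of $\Pi^\perp$. If it vanishes, then $E_{ee}^2\le\Sigma_{ee}\le1$ and (\ref{key}) follows. Otherwise write
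\begin{equation}
A_0e=\sqrt\sigma\,g,\qquad A_1e=c\,e+z+r,
\end{equation}
with $0<\sigma\le1$, $\|g\|=1$, $z=\Pi'A_1e$ and $r=\Pi^\perp A_1e$. Changing the sign of $A_1$ does not affect $E$, so we take $c\ge0$. Introduce the positive operators $\Lambda_i=\Pi-(\Pi A_i\Pi)^2$ and the numbers
\begin{gather}
b_0=\tr\Pi'\Lambda_0,\quad b_1=\tr\Lambda_1,\quad b_e=(\Lambda_1)_{ee},\nonumber\\
s=\|z\|,\quad h=\|\Pi A_0z\|,\quad \omega=\|\Pi'Te\| .
\end{gather}
All six vanish for a spin $1/2$ pair with $A_0=\sigma_x$ and $A_1=\sigma_z$, where (\ref{key}) is an equality. We must show that what they can add to $E_{ee}$ is lost again in $\tr\Pi'E$. \bi

\noi For a unit vector $v=\Pi v$, the condition $\|A_iv\|\le1$ gives
\begin{gather}
\|\Pi^\perp A_iv\|^2\le(\Lambda_i)_{vv},\nonumber\\
\|a_iv\|^2\le1-(1-y)(\Lambda_i)_{vv}.\label{leak}
\end{gather}
From this and the definitions,
\begin{gather}
\|\Pi^\perp A_0\Pi'\|^2\le b_0,\qquad \|\Pi^\perp A_1\Pi'\|^2\le b_1-b_e,\nonumber\\
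\|r\|^2\le b_e=1-c^2-s^2,\qquad s^2\le h^2+b_0s^2,\nonumber\\
\Sigma_{ee}\le1+y\sigma-(1-y)b_e\le 1+y.\label{facts}
\end{gather}

\noi Consider first $\tr\Pi'E$. If $\omega>0$, choose an orthonormal basis of the range of $\Pi'$ that contains $v=\Pi'Te/\omega$, and apply (\ref{two}) to the pair $v,e$. We may take $\Phi^2=2(3+y)$, since this is at least $2(\Sigma_{vv}+\Sigma_{ee})$. For the other basis vectors, or for all of them if $\omega=0$, use $E_{vv}^2\le\Sigma_{vv}$. With (\ref{leak}) and $E_{vv}\le(2+E_{vv}^2)/(2\sqrt2)$ we obtain
\begin{gather}
\tr\Pi'E\le\sqrt2(j-1)-\frac{1-y}{2\sqrt2}\,(b_0+b_1-b_e+\Omega),\nonumber\\
\Omega\equiv\frac{\omega^2}{2(3+y)(1-y)}.\label{rest}
\end{gather}

\noi Next, direct multiplication gives
\begin{equation}\label{Te}
Te=D\big(c\sqrt\sigma\,g+A_0z+yA_0r+y\sqrt\sigma A_1g\big).
\end{equation}
Here $\Pi'A_0z=\Pi A_0z$, because $A_0e$ is orthogonal to $z$. Projecting (\ref{Te}) with $\Pi'$ therefore yields
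\[
h\le\omega+y\big(\sqrt{b_e}+\sqrt{b_1-b_e}\big)\le\omega+y\sqrt{2b_1}.
\]
By the Cauchy-Schwarz inequality,
\begin{align}
h^2&\le\big[2(3+y)(1-y)+\tfrac83y^2\big]\big(\Omega+\tfrac34b_1\big)\nonumber\\
&=\tfrac23(3-y)^2\big(\Omega+\tfrac34b_1\big).\label{h}
\end{align}

\noi We now bound $E_{ee}$ by applying (\ref{two}) to the pair $e,g$. Put $\tau=|T_{ge}|/\sqrt y$. The vector $A_0g$ has component $\sqrt\sigma$ along $e$, so its part orthogonal to $e$ has norm at most $\sqrt{1-\sigma}$. Hence (\ref{facts}) and (\ref{Te}) give $\tau\ge\alpha-\beta$, where
\[
\alpha=\sqrt\sigma\max(c-y,0),\quad \beta=s\sqrt{b_0}+y\sqrt{(1-\sigma)b_e}.
\]
Thus $\tau^2\ge2\alpha\tau-\alpha^2\ge\alpha^2-2\alpha\beta$. Clearly $\alpha\le c(1-y)$. Also $\alpha^2\ge\sigma(1-y)(c^2-y)$: for $c\ge y$ the difference is $\sigma y(1-c)^2$, and for $c<y$ the right side is negative. Therefore
\[
\tau^2\ge\sigma(1-y)^2-(1-y)(s^2+b_e+2c\beta).
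\]
The last bracket is estimated with
\begin{gather*}
s^2+2cs\sqrt{b_0}\le\tfrac65s^2+5c^2b_0\le\tfrac65h^2+5b_0,\\
2y\sqrt{(1-\sigma)b_e}\le6y^2(1-\sigma)+\tfrac16b_e ,
\end{gather*}
where the first line uses $s^2\le h^2+b_0s^2$ and $s^2+c^2\le1$. We arrive at
\begin{gather}
\tau^2\ge\sigma(1-y)^2-(1-y)\eta,\label{tau}\\
\eta\equiv\tfrac65h^2+5b_0+\tfrac76b_1+6y^2(1-\sigma).\nonumber
\end{gather}

\noi To choose $\Phi$, put $w=\Sigma_{gg}/y$ and $b=b_0+b_1$. We have $\|DA_ig\|^2\le y+(1-y)\|\Pi A_ig\|^2$, with $\|\Pi A_0g\|^2\le\sigma+b_0$ and $\|\Pi A_1g\|^2\le b_1$. Hence
\begin{equation}\label{w}
w\le2y+(1-y)(\sigma+b).
\end{equation}
Since $2\sqrt{y\xi}\le2y+\xi/2$ for $\xi\ge0$, the right side of (\ref{phi}) is at most
\begin{multline*}
\Sigma_{ee}+yw+2y+\tfrac12(\Sigma_{ee}w-\tau^2)\\
\le(1+3y)(1+\tfrac12w)-\tfrac12\tau^2 .
\end{multline*}
Insert (\ref{tau}) and (\ref{w}). The terms free of $b$ and $\eta$ add up to $1+4y+3y^2+2\sigma y(1-y)\le f^2$. So we may take
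\[
\Phi^2=f^2+\tfrac12(1-y)\big[(1+3y)b+\eta\big].
\]
For this choice (\ref{tau}) gives
\[
\frac{\tau^2}{\Phi^2}\ge\frac{\sigma(1-y)^2}{f^2}-\frac{(1-y)\eta}{f^2}-\frac{(1-y)^2(\Phi^2-f^2)}{f^4}.
\]
Substitute this in (\ref{two}) and use $2f^2+(1-y)^2=(3+y)(1+3y)$. The result is
\begin{align}
E_{ee}^2\le{}&V^2-(1-y)b_e-\frac{8y^2}{f^2}(1-\sigma)\nonumber\\
&+(1-y)\,\mu\Big[\eta+\frac{(1-y)^2}{3+y}\,b\Big],\label{Eee}
\end{align}
where
\[
\mu=\frac{y(3+y)(1+3y)}{2f^4}\le\frac{3y}{2f^2}.
\]
The terms in $1-\sigma$, including the one in $\eta$, have a nonpositive sum because $9y(1-y)\le8$. We drop them and bound $(1-y)^2/(3+y)$ by $1/3$. Then $E_{ee}\le V+(E_{ee}^2-V^2)/(2V)$ and $V\le\sqrt2$ give
\[
E_{ee}\le V+\frac{1-y}{2\sqrt2}\Big[\nu\big(\tfrac65h^2+\tfrac{16}3b_0+\tfrac32b_1\big)-b_e\Big],
\]
with $\nu=\sqrt2\,\mu/V=y(3+y)/(\sqrt2f^3)$. Adding (\ref{rest}), we see that (\ref{key}) holds provided that
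\begin{equation}\label{last}
\nu\big(\tfrac65h^2+\tfrac{16}3b_0+\tfrac32b_1\big)\le b_0+b_1+\Omega .
\end{equation}
The arithmetic-geometric mean inequality for the three terms of $f^2=1+3y+y(3+y)$ gives $f^3\ge9y\sqrt{3+y}$. Hence $\nu\le\sqrt{3+y}/(9\sqrt2)<1/6$, and the terms in $b_0$ and $b_1$ on the left of (\ref{last}) total at most $b_0+b_1/4$. By (\ref{h}), the term in $h^2$ is at most $\Omega+\frac34b_1$ times
\[
\tfrac45\,\nu\,(3-y)^2\le\frac45\,\frac{\sqrt{9-y^2}\,(3-y)^{3/2}}{9\sqrt2}\le\sqrt{\frac{24}{25}}<1 .
\]
This proves (\ref{last}), and with it (B). \bi

\noi We can now combine (A) and (B). For $0<x\le p_1$, let $S_x$ be the optimal value for the unnormalized state with weights $\min(p_n,x)$. It tends to zero with $x$. It is locally Lipschitz in $x$, because (\ref{value}) is so uniformly over all chains. Take a point $x\in(p_{j+1},p_j)$ at which it is differentiable. There the largest weight is $x$, with multiplicity $j$ and eigenprojector $\Pi$, and $dD/dx=\Pi D/(2x)$. \bi

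\noi Fix any chain that is optimal at this point. As a function of $x$, its value $\tr(X_1Z_1+X_3Z_3)$ touches $S_x$ from below, so the two derivatives agree. Using (\ref{stat}),
\begin{equation}
\frac{dS_x}{dx}=\frac1x\tr\Pi\big(|Z_1|+|Z_3|\big)=\frac2x\tr\Pi E .
\end{equation}
For odd $j$ we choose the chain supplied by (A). Then (B) gives
\begin{equation}
\frac{dS_x}{dx}\le
\begin{cases}
2\sqrt2\,j, & j\text{ even},\\
2\sqrt2\,(j-1)+2\,\partial_xf(x,p_{j+1}), & j\text{ odd}.
\end{cases}
\end{equation}
Since $f(x,x)=2\sqrt2\,x$, this is exactly the derivative of the right side of (\ref{lower}) evaluated on the weights $\min(p_n,x)$. Integration from $0$ to $p_1$ gives the reverse of inequality (\ref{lower}). \bi

\noi For infinite Schmidt rank, fix the observables and apply this bound to the first $2n$ terms of the Schmidt sum. These vectors converge to $\psi$ in norm and $\B$ is bounded, so the bound passes to the limit. We have shown that {\it for every bipartite pure state}
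\begin{equation}\label{main}
S(\psi)=2\sum_{k\ge1}\sqrt{(p_{2k-1}+p_{2k})^2+4p_{2k-1}p_{2k}}\,,
\end{equation}
which is the Gisin-Peres conjecture. In particular, no measurements on the TMSV exceed the pseudospin value $2\sqrt{1+\tanh^22\zeta}$. \bi

\noi The certification bound of \cite{bardyn} now holds for all pure states without assuming the conjecture. As shown there, the fidelity of a normalized $\psi$ with the closest maximally violating state is $\mathcal F=\frac12+\sum_k\sqrt{p_{2k-1}p_{2k}}$. From (\ref{main}) and $f(x,y)\le x+y+2(\sqrt2-1)\sqrt{xy}$ we get
\begin{equation}
\mathcal F\ge\frac12+\frac{\langle\B\rangle-2}{4(\sqrt2-1)} .
\end{equation}

\noi We turn to the degeneracy of the observables. For normalized $\psi$, let $S_m(\psi)$ be the supremum of $\langle\B\rangle$ when at least one of the four observables is a reflection for which $+1$ or $-1$ has multiplicity at most $m$. The other three are unrestricted. By relabeling, we may assume that the restricted observable is $A_0$, and we call the eigenspace in question $\mathcal E$. The value depends on $A_1$ through $\tr(A_1Z)$ for a Hermitian trace class operator $Z$, so $A_1$ may be taken to be a reflection. \bi

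\noi The space $\mathcal E+A_1\mathcal E$ has dimension at most $2m$ and is invariant under $A_0$ and $A_1$. Its projector $R$ therefore commutes with $\B$. On the complement $A_0=\pm1$, and there $\B\le2$. The Schmidt weights $q_n$ of $(R\otimes1)\psi$ are the eigenvalues of $R\rho R$, so $q_n\le p_n$, and $q_n=0$ for $n>2m$. By (\ref{main}),
\[
\langle\B\rangle\le2\sum_{k=1}^mf(q_{2k-1},q_{2k})+2\Big(1-\sum_{n}q_n\Big).
\]
Both partial derivatives of $f$ are at least one, so replacing $q_n$ by $p_n$ for $n\le2m$ cannot decrease the right side. The resulting bound is attained by the construction of Section II on the first $m$ pairs, with all observables equal to one elsewhere. Hence
\begin{equation}\label{deg}
S_m(\psi)=2\sum_{k=1}^mf(p_{2k-1},p_{2k})+2\sum_{n>2m}p_n .
\end{equation}
For the TMSV this reads
\begin{equation}\label{degtmsv}
S_m=2+2(1-K^{4m})\Big(\sqrt{1+\tanh^22\zeta}-1\Big).
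\end{equation}
This exceeds the value (\ref{trunc}) of \cite{lucio} by $2K^{4m}$, and it violates the inequality for every $\zeta>0$ and $m\ge1$. It also increases strictly with $m$. So projective measurements reach the optimum at a given $\zeta>0$ only if both eigenvalues of all four observables are infinitely degenerate. \bi

\noi Equation (\ref{degtmsv}) also fixes the rate at which degeneracy allows the Cirel'son bound to be approached. With $K=e^{-\epsilon}$,
\[
2\sqrt2-S_m=(1-e^{-4m\epsilon})\,\delta(\epsilon)+e^{-4m\epsilon}(2\sqrt2-2),
\]
where $\delta(\epsilon)=2\sqrt2-2\sqrt{2-\tanh^2\epsilon}$. This function increases from $0$ to $2\sqrt2-2$ and behaves as $\epsilon^2/\sqrt2$ near $0$. At $\epsilon_m=(\ln m)/(2m)$ the deficit is at most $\delta(\epsilon_m)+m^{-2}$. For fixed $0<\gamma<1$, it is at least $\delta(\gamma\epsilon_m)$ when $\epsilon\ge\gamma\epsilon_m$, and at least $(2\sqrt2-2)m^{-2\gamma}$ otherwise. Letting $m\to\infty$ and then $\gamma\to1$,
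\begin{equation}\label{rate}
2\sqrt2-\max_\zeta S_m\sim\frac{(\ln m)^2}{4\sqrt2\,m^2}.
\end{equation}

\noi The case $m=1$ has a direct experimental meaning. An ideal detector that distinguishes the vacuum from all other states of a mode has a nondegenerate outcome. This remains true if it is preceded by a displacement \cite{bana}, a squeezer, or any other unitary on that mode. If even one of the four settings is of this type, the value on the TMSV cannot exceed
\begin{equation}
S_1=2K^4+2(1-K^2)\sqrt{1+6K^2+K^4}.
\end{equation}
The maximum occurs at the root $K^2\approx0.40$ of $2K^6+13K^4-8K^2+1=0$, that is, at $\zeta\approx0.74$. It is about $2.58$, or $91\%$ of the Cirel'son bound, compared with the $85\%$ found in \cite{lucio}. Observables that act as a spin on the two lowest number states and as the identity on the rest have been used before \cite{sorella}. Equation (\ref{degtmsv}) shows that, with the angle of Section II, they are optimal among all schemes with such an outcome.

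\section{Summary}

We have obtained the following results for pure states.

\begin{itemize}
\item The largest Bell-CHSH value is given by (\ref{main}) in every dimension. This proves the Gisin-Peres conjecture, and with it the fidelity bound of \cite{bardyn}.
\item Pseudospin operators are optimal for the two mode squeezed vacuum among all two-outcome measurements, at every squeezing.
\item If one projective measurement has an outcome that is at most $m$-fold degenerate, the exact optimum is (\ref{deg}). For the squeezed vacuum every finite $m$ falls short of the unrestricted optimum, and the Cirel'son bound is approached at the rate (\ref{rate}).
\end{itemize}

\end{document}
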